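\documentclass[a4paper,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3.2cm,right=3.2cm,top=3cm,bottom=3cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\def\Q{{\mathbb Q}}\def\Z{{\mathbb Z}}\def\C{{\mathbb C}}
\def\F{{\mathbb F}}\def\A{{\mathbb A}}\def\O{{\mathcal O}}
\def\cE{{\mathcal E}}\def\cM{{\mathcal M}}
\DeclareMathOperator{\Kum}{Kum}\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\Gal}{Gal}\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\sgn}{sign}

\title[The Hilbert Property and ranks]{On the Hilbert Property and the ranks of elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\noindent{\bf Abstract}. Corvaja and Zannier conjectured that a smooth projective simply connected variety with Zariski-dense rational points has the Hilbert Property (HP), perhaps after a finite extension of the ground field. They proposed the Kummer varieties of products of elliptic curves as a test. We treat these varieties in every dimension, together with the moduli spaces $M_{1,n}$.

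Over the ground field the conjecture is a statement about ranks. Up to an isogeny of $E$, the Kummer varieties of all powers of an elliptic curve $E$ have the HP if and only if the quadratic twists of $E$ have unbounded rank. So the conjecture is incompatible with Honda's conjecture and with the heuristic of Park, Poonen, Voight and Wood. For integral points the same mechanism gives unconditional counterexamples over every ring of $S$-integers.

In the positive direction we use the recently announced proof of Goldfeld's conjecture. We prove that $M_{1,n}$ has the HP over every multiquadratic field of degree at least $2n-2$, and that every product of elliptic curves over $\Q$ is isogenous to one whose Kummer variety has the HP over a number field. For almost all products, neither the isogeny nor the extension of $\Q$ is needed.

\section{Introduction}

The subject of this paper is the prediction, made in \cite{CZ}, that the Hilbert Property of a variety with many rational points depends only on its fundamental group. The prediction has a strong form, over the ground field, and a weak form, over a finite extension. We shall find that on some classical varieties the strong form contradicts standard expectations about elliptic curves, while the weak form can be proved.

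Throughout, $k$ is a number field and varieties are geometrically integral. A {\it cover} is a dominant rational map of finite degree. We begin with the definitions and with the varieties to be studied.

\subsection{\tt Thin sets and the conjecture}
A subset of $X(k)$ is {\it thin} if it lies in the union of a proper closed subset and of finitely many sets $\pi_j(Y_j(k))$, where the $\pi_j:Y_j\to X$ are covers of degree $>1$. The variety $X$ has the {\it Hilbert Property} (HP) over $k$ if $X(k)$ is not thin. This is a birational notion, and it persists in finite extensions of $k$; see \cite{SeT} and the survey \cite{FJ}. Corvaja and Zannier showed that a smooth projective variety with the HP is algebraically simply connected, and put forward a converse \cite[Question-Conjecture 1]{CZ}.

\medskip
\noindent{\bf Conjecture}: {\it If $X/k$ is smooth, projective and algebraically simply connected, and $X(k)$ is Zariski-dense, then $X$ has the HP over $k$.}
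\medskip

The {\it potential form} of the Conjecture asks only for the HP over some finite extension of $k$. A companion conjecture in \cite{CZ} concerns varieties with arbitrary fundamental group. Kozachinskiy, Pasten and Vidaux \cite{KPV} observed that it fails over $\Q$ once $\Z$ is Diophantine in $\Q$, as announced in \cite{BB}. Their argument does not give a simply connected variety.

\subsection{\tt Kummer varieties and pointed curves of genus one}\label{SS.var}
For an abelian variety $A/k$ let $\Kum(A)=A/\{\pm1\}$. Its smooth projective models are simply connected \cite{Sp}. For $d\in k^*$ let $A^d$ be the quadratic twist by $d$, and let $q_d:A^d\to\Kum(A)$ be the quotient map. A rational point of $\Kum(A)$ outside the image of $A[2]$ lifts to $A^d(k)$ for exactly one class $d\in k^*/k^{*2}$. Every elliptic curve $E/k$ has a twist of positive rank, so $\Kum(E^n)$ always has Zariski-dense rational points.

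The case $A=E_1\times\dots\times E_n$, with $E_i:y^2=f_i(x)$ over $\Q$, is singled out in \cite[\S2.1]{CZ}. The HP then implies that there are $u_1,\dots,u_n\in\Q$ such that the $f_i(u_i)$ all lie in one nontrivial square class. This consequence is proved there for $n=2$ and left as a question in general.

Fix an elliptic curve $\cE$ over $\Q(j)$ with invariant $j$, and write $E_j$ for its fibres. The coarse moduli space $M_{1,n+1}$ of curves of genus one with $n+1$ marked points is birational to the total space of the family $\Kum(E_j^n)$. Hence it has Zariski-dense $\Q$-points. Its smooth projective models are simply connected, since one of them is fibred over a line with a section and with simply connected general fibre. It is not unirational for $n\ge10$ \cite{BF}.

\subsection{\tt The results} We state first what the HP forces.

\medskip
\underline{\tt The HP requires large ranks}.

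\begin{thm}\label{T.rank} Let $E$ be an elliptic curve over $k$, and let $n\ge1$.

{\rm (i)} If $\Kum(E^n)$ has the HP over $k$, then infinitely many quadratic twists of $E$ have rank $\ge n$. If $M_{1,n+1}$ has the HP over $k$, then the $j$-invariants of the elliptic curves over $k$ of rank $\ge n$ form a set which is not thin.

{\rm (ii)} The quadratic twists of $E$ have unbounded rank if and only if there is a curve $E'$, isogenous to $E$ over $k$, such that the Kummer varieties of all powers of $E'$ have the HP over $k$.
\end{thm}

The bearing of this on the Conjecture is discussed in \S\ref{S.cons}, which also contains the counterexamples for integral points.

\medskip
\underline{\tt New cases of the HP}. The next two theorems verify the potential form of the Conjecture.

\begin{thm}\label{T.M} For every $n\ge1$, the space $M_{1,n+1}$ has the HP over every multiquadratic field $L$ with $[L:\Q]\ge2n$.
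\end{thm}

\begin{thm}\label{T.pot} Let $E_1,\dots,E_n$ be any elliptic curves over $\Q$, not necessarily distinct. There are curves $E_i'$ isogenous to $E_i$ over $\Q$, and a multiquadratic field $L$ of degree $<144n$, such that $\Kum(E_1'\times\dots\times E_n')$ has the HP over $L$. If $E_i$ has no rational isogeny of prime degree, then $E_i'\cong E_i$.
\end{thm}

For unrelated curves the Conjecture holds as it stands.

\begin{thm}\label{T.Q} Let $E_1,\dots,E_n$ be elliptic curves over $\Q$ without rational isogenies of prime degree. Suppose that for each $i$ there is an odd prime $\ell_i$ which divides the minimal discriminant of $E_i$ exactly once, and at which the other curves have good reduction. Then $\Kum(E_1\times\dots\times E_n)$ has the HP over $\Q$.
\end{thm}

No condition on the ranks of the $E_i$ is imposed. When curves are ordered by height, the hypotheses hold for a set of $n$-tuples of density one. For the first hypothesis this follows from \cite{Du}. For the second, a prime $\ell\ge5$ can serve as $\ell_i$ with probability about $1/\ell$, and these events are independent for finitely many $\ell$.

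\subsection{\tt Two arithmetic tools}
The first tool is Hilbert's theorem for abelian varieties \cite[Thm.~1.3]{CDJLZ}.

\medskip
\noindent{\bf Theorem A}: {\it Let $\Omega\subset A(k)$ be a Zariski-dense subgroup. Let $W_j\to A$ be finitely many finite surjective morphisms from normal varieties, none of them \'etale. Then some coset of a subgroup of finite index in $\Omega$ avoids the images of all the $W_j(k)$.}
\medskip

The second concerns twists over $\Q$. We order the squarefree integers, of both signs, by absolute value, and {\it almost all} means all outside a set of density zero. Let $E/\Q$ have good reduction outside $N$. The local root number of $E^d$ is $-1$ at infinity, and is the Hilbert symbol $(-1,d)_\ell$ at a prime $\ell\nmid2N$ \cite{Ro}. By the product formula the global root number is
\begin{equation}\label{E.w}
w(E^d)=-\sgn(d)\prod_{\ell\mid2N}w_\ell(E^d)\,(-1,d)_\ell .
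\end{equation}
The product depends only on the classes of $d$ in $\Q_\ell^*/\Q_\ell^{*2}$ for $\ell\mid2N$. The squarefree integers with prescribed classes and prescribed sign have a positive density, which is the same for both signs. In particular $w(E^d)=-1$ half of the time.

\medskip
\noindent{\bf Theorem B}: {\it For every elliptic curve $E/\Q$ and almost all squarefree $d$, the rank of $E^d(\Q)$ is $(1-w(E^d))/2$.}
\medskip

Indeed, the main theorem of \cite{OA} is Goldfeld's conjecture: the analytic rank of $E^d$ has mean value $1/2$. That rank is at least $(1-w(E^d))/2$, so equality holds for almost all $d$, and the theorems of Gross--Zagier and Kolyvagin apply.

The reference \cite{OA} is a recent preprint. Theorems \ref{T.M}, \ref{T.pot} and \ref{T.Q} depend on it, and nothing else in this paper does. Appendix 2 gives Kummer varieties with the HP in every dimension from published results alone.

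\subsection{\tt Earlier work}
Demeio \cite{De} proved the HP for Kummer surfaces of products of two curves of positive rank, and Gvirtz-Chen and Mezzedimi \cite{GM} proved the potential HP for all Kummer surfaces. In higher dimension, Gvirtz-Chen and Huang \cite{GH} used rational curves to treat certain hyperelliptic Jacobians. Xu \cite{Xu} has proved the potential HP for the generalized Kummer varieties of an abelian surface, which form a different family. The plan of choosing a good twist and applying Theorem A to it comes from \cite{GH} and \cite{Xu}, and is foreshadowed in \cite[Appendix 1]{CZ}. Our Proposition \ref{P.thin} is an explicit version of that plan. What differs here is that no curve on the variety is used to supply points, and the good twist is found from its rank alone.

Huang \cite{Hu} noticed that the HP for $\Kum(E_1\times E_2)$ requires infinitely many simultaneous twists of positive rank. Holmes and Pannekoek \cite{HP} deduced unbounded ranks from the hypothesis that the Brauer--Manin obstruction controls weak approximation on Kummer varieties. Theorem \ref{T.rank}(i) needs only the HP. Its short proof is in the tradition of N\'eron's specialization argument and of the work on rank jumps in \cite{CT}. The use of root numbers to force points over multiquadratic fields goes back to T. and V. Dokchitser \cite{DD2}.

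\section{Some consequences, questions and variations}\label{S.cons}

\subsection{\tt The conjecture over the ground field}
Theorem \ref{T.rank}(i) and \S\ref{SS.var} give at once:

\begin{cor} If the Conjecture holds over $k$, then every elliptic curve over $k$ has quadratic twists of arbitrarily large rank.
\end{cor}

Honda's conjecture \cite{Ho} asserts that $\rk E(L)\le c_E[L:k]$ for all finite extensions $L/k$. It bounds the ranks of the twists of $E$, so its truth for a single curve refutes the Conjecture. Likewise, the heuristic of \cite{PPVW} predicts that only finitely many elliptic curves over $\Q$ have rank $>21$. If so, the smooth projective models of $M_{1,23}$ and of every $\Kum(E^{22})$ are counterexamples over $\Q$.

Honda's conjecture for $E/\Q$ also implies that $\Kum(E^n)$ can have the HP over $L$ only if $[L:\Q]\ge n/(2c_E)$. So the linear growth of the degree in Theorem \ref{T.pot} should be unavoidable.

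We do not obtain an unconditional counterexample for rational points. For a curve alone in its isogeny class, Theorem \ref{T.rank}(ii) shows that there is one among the $\Kum(E^n)$ exactly when the ranks of the twists are bounded.

\subsection{\tt Questions on the potential form}
We do not know whether the isogeny in Theorem \ref{T.pot} can be avoided. One would have to exclude that, for some isogeny $E'\to E$ of prime degree, nearly all points of nearly all twists of $E$ come from $E'$.

Over other number fields there is a more serious difficulty. Let $E$ have everywhere good reduction over a totally imaginary field with an even number of complex places. Then every quadratic twist of $E$, over every finite extension, has root number $+1$ (compare \cite{DD}). By Theorem \ref{T.rank}(i), the potential form still predicts, for each $n$, a number field over which $E$ has infinitely many twists of rank $\ge n$. We know of no source for them.

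\subsection{\tt Integral points}
The analogue of the Conjecture for integral points is \cite[Question-Conjecture 1bis]{CZ}. Corvaja and Zannier have since found a cubic surface which violates it over $\Z$, and which acquires the property over a larger ring \cite{CZ2}. When elliptic curves are replaced by Pell conics, Dirichlet's unit theorem provides the missing bound on ranks. We obtain counterexamples over every ring of $S$-integers. Let $V_n\subset\A^{2n+1}$, with coordinates $D,x_1,y_1,\dots,x_n,y_n$, be given by
\[
x_i^2-Dy_i^2=1,\qquad i=1,\dots,n .
\]

\begin{thm}\label{T.int} The affine variety $V_n$ is smooth, $V_n(\C)$ is simply connected, and $V_n(\Z)$ is Zariski-dense. If $S$ is a set of fewer than $n$ places of a number field $k$, containing the archimedean ones, then $V_n(\O_S)$ is thin in $V_n(k)$.
\end{thm}

The proof is in Appendix 1.

\section{Proofs of the main assertions}

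\subsection{Covers induced by isogenies and the proof of Theorem \ref{T.rank}(i)}
For a nonzero vector $\lambda\in\{0,1,2\}^n$ put
\[
B_\lambda=\{(R_1,\dots,R_n,Q)\in E^{n+1}:\ \lambda_1R_1+\dots+\lambda_nR_n=3Q\}.
\]
The coefficients of this equation are coprime, so $B_\lambda$ is an abelian variety. Its projection to $E^n$ is an isogeny of degree $9$, and induces a cover $\Kum(B_\lambda)\to\Kum(E^n)$ of degree $9$. The twist $B_\lambda^d$ is defined by the same equation in $(E^d)^{n+1}$. So if the coordinates of $R\in E^d(k)^n$ are linearly dependent in $E^d(k)/3E^d(k)$, then $q_d(R)$ lifts to one of these finitely many covers.

If $E^d(k)$ has a point of order $3$, then $\sqrt d\in k(E[3])$; this happens for finitely many classes $d$. Let $\Delta$ be any finite set of classes containing them. The HP gives a rational point of $\Kum(E^n)$, outside the image of the $2$-torsion, which lifts to no $\Kum(B_\lambda)$ and to no $(E^d)^n$ with $d\in\Delta$. This point is $q_d(R)$ for some $d\notin\Delta$, and the coordinates of $R$ are independent modulo $3$. Hence $\rk E^d(k)\ge n$, which proves the first assertion.

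For the second, let $J\subset k$ be thin. Add to $J$ the values of $j$ at which $\cE$ has bad reduction, and those for which $E_j$ has a rational $3$-isogeny; the set remains thin. Its preimage in the total space of the family $\Kum(E_j^n)$ is thin, because the generic fibre is geometrically integral. The varieties $B_\lambda$ attached to $\cE$ define covers of degree $9$ of this total space. The HP gives a rational point which lies above some $j\notin J$, lies outside the image of the $2$-torsion, and lifts to none of these covers. No quadratic twist of $E_j$ has a rational point of order $3$, so as before one of them has rank $\ge n$. \qed

\subsection{Thin sets of a Kummer variety}
Let $A/k$ be an abelian variety of dimension $g$. By a {\it simple quotient at $p$} we mean a Galois module $M=A[p]/H$, where $H$ is a maximal submodule. There are fewer than $p^{2g}$ of these, since $H$ is determined by any nonzero linear form vanishing on it. Multiplication by $p$ induces an isogeny $A/H\to A$ with kernel $M$, and every isogeny onto $A$ with simple kernel is of this form. For each $d$ we have the connecting homomorphism of the twisted isogeny,
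\[
\delta_M:A^d(k)\longrightarrow H^1(k,M^d).
\]
It is the Kummer map modulo $p$ followed by the projection to $M^d$. Its kernel is the image of $(A/H)^d(k)$.

For $p=2$ we have $M^d=M$. Write $\chi_d$ for the character of $k(\sqrt d)/k$, with values in $\Z/2\Z$. For $\mu\in M(k)$, the map $\sigma\mapsto\chi_d(\sigma)\mu$ defines a class $\chi_d\mu\in H^1(k,M)$.

\begin{prop}\label{P.thin} Let $T\subset\Kum(A)(k)$ be thin. There are a finite set $\cM$ of simple quotients, finite sets $C_M\subset H^1(k,M)$ for those $M\in\cM$ of even order, and a finite set $\Delta\subset k^*/k^{*2}$, with the following property. Suppose that $d\notin\Delta$, that $A^d(k)$ is Zariski-dense, and that some $R\in A^d(k)$ satisfies, for all $M\in\cM$,
\begin{equation}\label{E.good}
\delta_M(R)\ne0\quad(|M|\text{ odd}),\qquad\quad \delta_M(R)\notin C_M+\chi_dM(k)\quad(|M|\text{ even}).
\end{equation}
Then $q_d(A^d(k))$ is not contained in $T$.
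\end{prop}

\begin{proof} Let $F$ be the function field of $\Kum(A)$. Write $k(A)=F(\sqrt u)$, so that $k(A^d)=F(\sqrt{du})$. Up to a proper closed subset, $T$ lies in the images of the rational points of finitely many covers $Y$ of degree $>1$. Passing to intermediate covers, we may assume that no field lies strictly between $F$ and $k(Y)$. We sort these covers into three types.

\smallskip
{\tt First type}: $u$ is a square in $\bar k(Y)$. Then $d_0u$ is a square in $k(Y)$ for some $d_0\in k^*$, and we put $d_0$ in $\Delta$. Outside a proper closed subset, the function $u$ takes values in $d_0k^{*2}$ on the image of $Y(k)$, and in $dk^{*2}$ on $q_d(A^d(k))$. So for $d\notin\Delta$ this cover can be ignored.

\smallskip
For the other covers, the field $k(Y)(\sqrt{du})$ is regular over $k$, of degree $[k(Y):F]$ over $k(A^d)$. Let $W^d$ be the normalization of $A^d$ in it, and write $\pi:W\to A$ for the case $d=1$. The conjugation over $k(Y)$ gives an involution $\iota$ of $W$ lying above $-1$, and $W^d$ is the twist of $W$ by $\iota$ and $\chi_d$. Over a dense open set $W^d$ is the fibre product of $Y$ and $A^d$. So, for $Q\in A^d(k)$ outside a proper closed subset, $q_d(Q)$ lifts to $Y(k)$ only if $Q$ lifts to $W^d(k)$.

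\smallskip
{\tt Second type}: $\pi$ is \'etale. By the Serre--Lang theorem, $W$ is a torsor under an abelian variety $B$, and $\pi(w+b)=\pi(w)+\phi(b)$ for an isogeny $\phi:B\to A$. Since $\iota$ lies above $-1$, we have $\iota(w+b)=\iota(w)-b$. Thus $\iota$ acts on $W/H'$ for every Galois submodule $H'$ of $\ker\phi$, and its fixed field in $k(W/H')$ lies between $F$ and $k(Y)$. It follows that $M=\ker\phi$ is simple. We put $M$ in $\cM$.

The fibre $W^d_0$ above the origin is a torsor under $M^d$. The fibre above $Q\in A^d(k)$ has class $[W_0^d]+\delta_M(Q)$, and $Q$ lifts exactly when this class vanishes. If $|M|$ is odd, then $\iota$ has a unique fixed point on $W_0$. This point is rational on every twist, so $[W_0^d]=0$. If $|M|$ is even, then $\iota$ acts on $W_0$ as translation by some $\mu\in M(k)$, so $[W_0^d]=[W_0]+\chi_d\mu$. In this case we put $[W_0]$ in $C_M$. In both cases a point satisfying \eqref{E.good} does not lift to $W^d(k)$.

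\smallskip
{\tt Third type}: $\pi$ is not \'etale. Then no $W^d\to A^d$ is \'etale.

\smallskip
Now let $d$ and $R$ be as in the statement, and let $m$ be the product of the orders of the $M\in\cM$. Every point of $R+mA^d(k)$ satisfies \eqref{E.good}. Apply Theorem A to $\Omega=mA^d(k)$ and to the covers $W^d$ of the third type, translated by $-R$. We obtain a Zariski-dense subset of $R+mA^d(k)$ whose points lift to none of the $W^d$. Its image under $q_d$ is not contained in $T$.
\end{proof}

The sets $C_M$ may be arbitrarily large, whereas the ranks at our disposal will be bounded. The next lemma removes this difficulty. The local computation in it is classical; see for instance \cite[\S2]{MR}.

\begin{lem}\label{L.const} Let $M$ be a simple quotient at $2$, and let $k'=k(A[4])$. If $A$ is an elliptic curve and $M=A[2]$, we may take $k'=k(A[2])$ instead. Let $c\in H^1(k,M)$ have nonzero restriction to $k'$. Then, for almost all squarefree integers $d$, the group $\delta_M(A^d(k))$ does not meet $c+\chi_dM(k)$.
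\end{lem}

\begin{proof} The restriction of $c$ to $k'$ is a homomorphism. It cuts out a field $k''\supsetneq k'$ which is Galois over $k$. Consider the odd primes $v$ of $k$, of good reduction for $A$, unramified over $\Q$ and in $k''$, which split completely in $k'$ but not in $k''$. By Chebotarev's theorem they have positive density. So the reciprocals of the rational primes below them have a divergent sum, and almost all $d$ have valuation $1$ at one such $v$.

Fix such $d$ and $v$. The Galois group of $k_v$ acts trivially on $M$, and the restriction $c_v$ is a nonzero unramified homomorphism. Inertia acts on $A^d[2^\infty]$ through $\pm1$, nontrivially, so the $2$-primary torsion of $A^d(k_v)$ is $A[2]$. As $v$ is odd, this torsion generates $A^d(k_v)/2A^d(k_v)$.

Let $P\in A[2]$, with image $\bar P$ in $M$. Halving $P$ in $A[4]$, we find that $\delta_M(P)=\chi_d\bar P$ on the inertia group, and on the whole local Galois group if $k'=k(A[4])$. In the latter case the local image of $\delta_M$ is $\chi_dM$. This group contains $\chi_dM(k)$ and has no nonzero unramified element, so it misses $c_v+\chi_dM(k)$. If instead $M=A[2]$ and $k'=k(A[2])$, then $M(k)=0$, and $\delta_M(P)$ is unramified only for $P=0$. So again $c_v$ is not in the local image.
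\end{proof}

\subsection{Curves with irreducible torsion and the proofs of Theorems \ref{T.M} and \ref{T.Q}}

\begin{prop}\label{P.irr} Let $A=\prod_iE_i^{n_i}$, for elliptic curves $E_i/k$. Suppose that for every prime $p$ the modules $E_i[p]$ are absolutely irreducible and pairwise non-isomorphic. Suppose also that $\rk E_i^d(k)\ge n_i$ for all $i$, for a set of squarefree integers $d$ of positive upper density. Then $\Kum(A)$ has the HP over $k$.
\end{prop}

\begin{proof} Let $T$ be thin, and take $\cM,C_M,\Delta$ from Proposition \ref{P.thin}. By Schur's lemma, a simple quotient at $p$ is given by an index $i$ and a map $E_i[p]^{n_i}\to E_i[p]$ defined by a nonzero vector $\lambda\in\F_p^{n_i}$.

For $d$ in the given set, $A^d(k)$ is Zariski-dense. Choose points $R_{i1},\dots,R_{in_i}$ which form part of a basis of $E_i^d(k)$ modulo torsion, and let $R=(R_{ij})$. Then $\delta_M(R)$ is the Kummer class modulo $p$ of the point $\sum_j\lambda_jR_{ij}$ of $E_i^d(k)$. It is therefore nonzero, for every $M$.

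It remains to consider $M=E_i[2]$, for which $M(k)=0$. The module $\F_2^2$ is free over a Sylow $2$-subgroup of $GL_2(\F_2)$, so $H^1(\Gal(k(M)/k),M)=0$. Hence Lemma \ref{L.const}, for the curve $E_i$, applies to every nonzero $c\in C_M$. After discarding a set of $d$ of density zero, \eqref{E.good} holds and $d\notin\Delta$. So $T\ne\Kum(A)(k)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T.Q}] By Tate's uniformization, inertia at $\ell_i$ acts on $E_i[p]$ through a group of order $p$ whenever $p\ne\ell_i$. It acts trivially on $E_j[p]$ for $j\ne i$. One of $\ell_i,\ell_j$ differs from $p$, so the modules are pairwise non-isomorphic. They are irreducible by hypothesis. For odd $p$ they are absolutely irreducible, because complex conjugation has distinct eigenvalues in $\F_p$. For $p=2$ the image is irreducible and of even order, so it is $GL_2(\F_2)$.

Let $N$ be the product of the conductors. Consider the squarefree $d>0$ with Legendre symbols $(d/\ell_i)=-w(E_i)$ for all $i$, which are squares in $\Q_\ell$ for all other $\ell\mid2N$. They have positive density. An unramified quadratic twist exchanges split and non-split multiplicative reduction, so \eqref{E.w} gives $w(E_i^d)=(d/\ell_i)\,w(E_i)=-1$. By Theorem B, for almost all of these $d$ every $E_i^d(\Q)$ has rank $1$. Proposition \ref{P.irr} applies with all $n_i=1$.
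\end{proof}

If $L$ is multiquadratic and $G\subset\Q^*/\Q^{*2}$ is the group of classes which become squares in $L$, then for every $E/\Q$
\begin{equation}\label{E.sum}
\rk E^d(L)=\sum_{a\in G}\rk E^{ad}(\Q).
\end{equation}
By Theorem B for the finitely many curves $E^a$, for almost all $d$ this is the number $\nu_E(d)$ of $a\in G$ with $w(E^{ad})=-1$.

\begin{proof}[Proof of Theorem \ref{T.M}] We first show that the set $J$ of $j\in\frac12+\Z$, such that $E_j[p]$ is absolutely irreducible over $L$ for all $p$, is not thin in $L$.

Let $p>163$ and $j\in\frac12+\Z$. By Mazur's theorem \cite{Ma}, $E_j[p]$ is irreducible over $\Q$. Since $j$ has $2$-adic valuation $-1$, the Galois image has an element of order $p$. So it contains $SL_2(\F_p)$ \cite[Prop.~15]{Se}. This group is perfect and $L/\Q$ is abelian, so the image over $L$ contains it too. For $p\le163$ we use that the Galois group of $\cE[p]$ over $\overline\Q(j)$ is $SL_2(\F_p)$. Hence the image over $L$ contains $SL_2(\F_p)$ for all $j$ outside a thin subset of $L$. By Hilbert's theorem $\frac12+\Z$ is not thin in $L$, so neither is $J$.

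Let $E=E_j$ with $j\in J$. By \eqref{E.w}, changing the sign of $d$ while keeping its classes at the primes dividing $2N$ replaces $\nu_E(d)$ by $[L:\Q]-\nu_E(d)$. So $\rk E^d(L)\ge[L:\Q]/2\ge n$ for a set of $d$ of positive density. By Proposition \ref{P.irr}, $\Kum(E_j^n)$ has the HP over $L$.

Finally, the source of a dominant morphism has the HP as soon as the fibres above a non-thin set of rational points have it \cite[Thm.~1.1]{BFP}. We apply this to the family $\Kum(E_j^n)$ over the $j$-line.
\end{proof}

\subsection{Arbitrary curves and the proofs of Theorems \ref{T.rank}(ii) and \ref{T.pot}}
When there are isogenies, a large rank does not force $\delta_M$ to be nonzero. The remedy is to choose the right curve in the isogeny class, which is finite by Shafarevich's theorem. We call $E/k$ {\it extremal for $d$} if the N\'eron--Tate regulators satisfy $\Reg E^d(k)\le\Reg E'^d(k)$ for all $E'$ isogenous to $E$ over $k$.

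\begin{lem}\label{L.reg} Let $A=E_1\times\dots\times E_n$, where each $E_i$ is extremal for $d$ and $\rk E_i^d(k)\ge\rho$. Then every simple quotient $M$ at $p$ satisfies $|M|\le p^2$ and $|\delta_M(A^d(k))|\ge p^{\rho/2}$.
\end{lem}

\begin{proof} Since $M$ is simple, some $E_i[p]$ maps onto it. Let $\psi:E'\to E_i$ be the corresponding isogeny, of degree $|M|$. The kernel of $\delta_M$ on $E_i^d(k)$ is $\psi(E'^d(k))$. Let $I$ be the index of this subgroup modulo torsion, and let $r$ be its rank. As $\psi$ multiplies canonical heights by its degree,
\[
I^2\Reg E_i^d(k)=|M|^r\Reg E'^d(k).
\]
Since $E_i$ is extremal, $I\ge|M|^{r/2}\ge p^{\rho/2}$.
\end{proof}

Below, proportions of points of $A^d(k)$ are computed in a finite quotient through which all the $\delta_M$, $M\in\cM$, factor.

\begin{proof}[Proof of Theorem \ref{T.rank}(ii)] One implication follows from part (i), since isogenous curves have equal ranks. Suppose that the ranks are unbounded. Then a single curve $E'$ in the isogeny class is extremal for twists of arbitrarily large rank $\rho$. Let $A$ be a power of $E'$, and let $T\subset\Kum(A)(k)$ be thin. The number of values which \eqref{E.good} forbids is bounded independently of $d$. By Lemma \ref{L.reg}, each of them is taken by a proportion at most $2^{-\rho/2}$ of the points. For large $\rho$ we also have $d\notin\Delta$, and $A^d(k)$ is Zariski-dense. So Proposition \ref{P.thin} applies.
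\end{proof}

\begin{prop}\label{P.gen} Let $E_1,\dots,E_n$ be elliptic curves over $k$. Suppose that $\rk E_i^d(k)\ge36n$ for all $i$, for a set of squarefree integers $d$ of positive upper density. Then there are curves $E'_i$ isogenous to $E_i$ over $k$ such that $\Kum(E'_1\times\dots\times E'_n)$ has the HP over $k$. We may take $E_i'=E_j'$ whenever $E_i=E_j$.
\end{prop}

\begin{proof} For each $d$ choose an extremal curve in each isogeny class. One choice $(E'_i)$ occurs for a set of $d$ of positive upper density. We keep only these $d$, and put $A=\prod E_i'$. Let $T$ be thin, and take $\cM,C_M,\Delta$ from Proposition \ref{P.thin}.

The group $\Gamma=\Gal(k(A[4])/k)$ has order at most $96^n<2^{7n}$, so it is generated by $7n$ elements. For a simple quotient $M$ at $2$ we have $|M|\le4$ and $|M(k)|\le2$. Hence $|H^1(\Gamma,M)|\le2^{14n}$, and all but at most $2^{14n}$ elements of $C_M$ have nonzero restriction to $k(A[4])$. By Lemma \ref{L.const}, for almost all $d$ the group $\delta_M(A^d(k))$ contains at most $2^{14n+1}$ elements of $C_M+\chi_dM(k)$. This bound does not depend on $T$.

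There are fewer than $p^{2n}$ simple quotients at $p$, and by Lemma \ref{L.reg} the image of each $\delta_M$ has at least $p^{18n}$ elements. So the proportion of points violating \eqref{E.good} is at most
\[
2^{2n}\cdot2^{14n+1}\cdot2^{-18n}+\sum_{p\ge3}p^{2n-18n}\ \le\ \frac12+\sum_{p\ge3}p^{-16}\ <\ 1 .
\]
This holds for infinitely many $d$, hence for some $d\notin\Delta$. As $A^d(k)$ is Zariski-dense, Proposition \ref{P.thin} gives a rational point outside $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T.pot}] Let $N$ be the product of the conductors, and let $s$ be the least integer with $2^s\ge72n$. Choose distinct primes $p_1,p_1',\dots,p_s,p_s'$ with $p_t\equiv1$ and $p_t'\equiv-1\pmod{8N}$. Put
\[
a_t=-p_tp_t',\qquad L=\Q(\sqrt{a_1},\dots,\sqrt{a_s}).
\]
Then $[L:\Q]=2^s<144n$. Every $a$ in the group $G$ generated by the $a_t$ is a square at all primes dividing $2N$. So \eqref{E.w} gives $w(E_i^{ad})=\sgn(a)\,w(E_i^d)$, and $\nu_{E_i}(d)=2^{s-1}$ for all $i$ and $d$. By \eqref{E.sum} and Theorem B, $\rk E_i^d(L)=2^{s-1}\ge36n$ for almost all $d$. Proposition \ref{P.gen} now gives curves $E_i'$, isogenous to $E_i$ over $L$, with the required property.

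It remains to see that the isogenies come from $\Q$. Each quadratic subfield of $L$ ramifies at two or more primes not dividing $N$, whereas $\Q(E_i[p^\infty])$ is unramified outside $pN$. So $L\cap\Q(E_i[p^\infty])=\Q$ for every $p$. Thus a finite subgroup of $E_i$ which is Galois-stable over $L$ is stable over $\Q$, as one sees on its primary components. If $E_i$ has no rational isogeny of prime degree, the only such subgroups are the $E_i[m]$, and $E_i'\cong E_i$.
\end{proof}

\section{Appendices}

\subsection{\tt Appendix 1: Simultaneous Pell equations}
We prove Theorem \ref{T.int}. On $V_n$ the functions $x_i$ and $Dy_i$ have no common zero, so the map $D:V_n\to\A^1$ is smooth. Its generic fibre is a torus, so $V_n$ is smooth and geometrically integral. For every positive non-square integer $D$, Pell's equation has infinitely many solutions. Hence $V_n(\Z)$ is Zariski-dense.

The group $\pi_1(V_n(\C))$ is a quotient of the fundamental group of any nonempty Zariski-open subset. For $n=1$, the subset $y_1\ne0$ is $\C\times\C^*$. Its fundamental group is generated by a small loop around the curve $x_1=1$, $y_1=0$, along which $y_1$ vanishes to first order. This loop is contractible in $V_1(\C)$, which is therefore simply connected. For general $n$, the subset $D\ne0$ is a bundle over $\C^*$ with fibre $(\C^*)^n$. Its fundamental group is generated by one loop in each factor of a fibre, and by one loop in the section where all $(x_i,y_i)=(1,0)$. Each of these loops lies in a copy of $V_1(\C)$. So $V_n(\C)$ is simply connected.

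Now take a point of $V_n(\O_S)$. Outside a thin set, neither $D$ nor $-3D$ is a square in $k$. The numbers $\varepsilon_i=x_i+y_i\sqrt D$ lie in the group $U$ of $S$-units of $k(\sqrt D)$ with norm $1$ over $k$. By Dirichlet's theorem, the rank of $U$ is the number of places of $S$ which split. Moreover $U$ has no element of order $3$: such an element cannot lie in $k$, so it would give $k(\sqrt D)=k(\sqrt{-3})$. Hence $\dim U/U^3\le|S|<n$. So there are a nonzero $\lambda\in\{0,1,2\}^n$ and $u,v\in k$ with
\[
\varepsilon_1^{\lambda_1}\cdots\varepsilon_n^{\lambda_n}=(u+v\sqrt D)^3,\qquad u^2-Dv^2=1 .
\]
For each $\lambda$ these equations define a cover of degree $3$ of $V_n\cap\{D\ne0\}$. It is geometrically integral, since it is \'etale and its geometric fibres over the $D$-line are connected tori. Thus $V_n(\O_S)$ is thin. \qed

\subsection{\tt Appendix 2: Examples independent of Theorem B}
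For the powers of a single curve, any positive proportion of twists of positive rank suffices.

\begin{thm} Let $E/\Q$ have a rational $3$-isogeny, and let $n\ge1$. There are a multiquadratic field $L$ and a curve $E'$, isogenous to $E$ over $L$, such that $\Kum(E'^n)$ has the HP over $L$.
\end{thm}

\begin{proof} Kriz and Li \cite{KL} proved that a positive proportion of the quadratic twists of $E$ have analytic rank $1$. So the set $P$ of squarefree $e$ with $\rk E^e(\Q)\ge1$ has lower density $c>0$ in $\Z$. Choose a finite set $\Sigma$ of primes with $\lambda=\sum_{\ell\in\Sigma}1/\ell\ge288n/c$. Let $\omega(e)$ be the number of $\ell\in\Sigma$ dividing $e$, and let $\nu(d)$ be the number of $\ell\in\Sigma$ with $d\ell\in P$.

The periodic function $\omega$ has mean $\lambda$ and variance at most $\lambda$. So $\omega\ge\lambda/2$ outside a set of density at most $4/\lambda\le c/2$. Writing $e=d\ell$ and using partial summation, we get
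\[
\sum_{0<|d|\le X}\frac{\nu(d)}{|d|}\ \ge\sum_{e\in P,\ |e|\le X}\frac{\omega(e)}{|e|}\ \ge\ \Big(\frac{c\lambda}4+o(1)\Big)\sum_{0<|d|\le X}\frac1{|d|}.
\]
Since $\nu$ is bounded and $c\lambda/4\ge72n$, the integers $d$ with $\nu(d)\ge36n$ have positive upper density. They are squarefree. For $L=\Q(\sqrt\ell:\ell\in\Sigma)$, formula \eqref{E.sum} gives $\rk E^d(L)\ge\nu(d)$, and Proposition \ref{P.gen} applies.
\end{proof}

\end{document}
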